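# A short proof of Cattaneo's criterion for automorphisms of Hilbert schemes of points on a K3 surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo determined when the Hilbert scheme of $n$ points on a K3 surface of Picard rank one has a non-trivial automorphism. We give a short proof of his theorem from the Torelli theorem and the general description of ample cones by walls. It needs no classification of symplectic involutions, of reflective vectors or of contractions, no very ampleness criterion, and no prior computation of the movable cone. As a by-product, for a surface of degree $2(n-1)a^2+2$ we obtain a biregular involution for every $a\ge3$, improving the bound $a\ge(n+3)/2$.

## 1. Introduction

Let $S$ be a complex projective K3 surface with $\operatorname{Pic}(S)=\mathbb ZH$, where $H$ is ample and $H^2=2t$. Fix $n\ge2$ and put
$$M=S^{[n]},\qquad m=n-1,\qquad d=tm.$$
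Let $h\in\operatorname{NS}(M)$ be the class induced by $H$, and let $2\delta$ be the class of the exceptional divisor $E$ of the Hilbert–Chow morphism. An automorphism of $M$ is *natural* if it is induced by one of $S$.

The *minimal solution* of a Pell-type equation, possibly subject to a congruence, is the solution in positive integers with least $X$. When $d$ is not a square, let $(z,w)$ be the minimal solution of $X^2-dY^2=1$ subject to $X\equiv\pm1\pmod m$.

**Theorem** (Cattaneo [C, Theorems 1.3 and 6.4]). *Let $t\ge2$. Then $\operatorname{Aut}(M)\ne\{\mathrm{id}\}$ if and only if the following four conditions hold.*

*(i) $d$ is not a square.*

*(ii) If $m\ne1$, the equation $mX^2-tY^2=1$ has no integer solution.*

*(iii) For all integers $\rho,\alpha$ with*

- *$\rho=-1$ and $1\le\alpha\le m$, or*
- *$\rho=0$ and $3\le\alpha\le m$, or*
- *$1\le\rho<m/4$ and $\max\{4\rho+1,\lceil2\sqrt{\rho m}\,\rceil\}\le\alpha\le m$,*

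*the minimal solution of $X^2-4dY^2=\alpha^2-4m\rho$ subject to $X\equiv\pm\alpha\pmod{2m}$, if it exists, satisfies $Y/X\ge w/(2z)$.*

*(iv) One of the equations $mX^2-tY^2=-1$ and $X^2-dY^2=-1$ has an integer solution.*

*In that case $\operatorname{Nef}(M)=\overline{\operatorname{Mov}(M)}=\langle h,\,zh-tw\delta\rangle$. The group $\operatorname{Aut}(M)$ is then generated by a non-symplectic, non-natural involution, which acts on $\operatorname{NS}(M)$, in the basis $(h,-\delta)$, by*
$$\begin{pmatrix}z&-mw\\ tw&-z\end{pmatrix}.$$

### Previous work

The case $n=2$ is due to Boissière, An. Cattaneo, Nieper-Wißkirchen and Sarti [BCNS]. Zuffetti [Z, Theorem 8.1] gave another proof of that case. The general case is due to Al. Cattaneo [C], and Debarre [D] obtained some of its structural results independently.

Beri and Cattaneo [BC] later classified the birational automorphisms of $M$. Their argument builds on Propositions 5.1 and 6.1 of [C] and on the Bayer–Macrì computation of the movable cone, and it refers to [C, Theorem 6.4] for biregularity. I know of no proof for all $n$ that is independent of [C].

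### What is new

The contribution is the proof. Like [C], it uses the Torelli theorem and the Bayer–Macrì description of the walls of the ample cone, which is the source of the equations in (iii). Both are stated in §2. The other specialised inputs of [C] are replaced by short direct arguments, and no result of [C] or [BC] is assumed.

| Step | Input in [C] | Argument here |
|---|---|---|
| Action on $\operatorname{NS}(M)$ | Catanese–Göttsche and Knutsen on higher very ampleness; computation of $O(\operatorname{NS})$ | The nef cone has two rays |
| Faithfulness on $\operatorname{NS}(M)$ | Boissière–Sarti's naturality criterion; knowledge of $\operatorname{Aut}(S)$ | $h/t$ is not integral |
| No symplectic involution | Mongardi's results on symplectic automorphisms | The mirror of an integral reflection is a wall |
| The invariant class | Two papers of Gritsenko–Hulek–Sankaran | One divisibility computation |
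| Conditions (i), (ii); divisorial walls | Classification of contractions and computation of the movable cone [BM, 5.7, 12.3, 13.1] | One elementary lemma on Pell's equation |

The main change is in the order of the argument. We derive (iv) first, directly from integrality. Conditions (i) and (ii) are arithmetic consequences of (iv), and the same arithmetic disposes of the walls not listed in (iii). The movable cone is then a conclusion of the proof and is not needed as an input.

Several individual devices are known, and they are credited where they are used. The proof occupies §§2–5. Section 6 recovers the other results announced in the introduction of [C] and improves one of them.

## 2. The two inputs

We use the following standard facts (see [B1]). With the Beauville–Bogomolov form,
$$L:=H^2(M,\mathbb Z)=H^2(S,\mathbb Z)\oplus\mathbb Z\delta,\qquad N:=\operatorname{NS}(M)=\mathbb Zh\oplus\mathbb Z\delta$$
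are even lattices, with $h^2=2t$ and $\delta^2=-2m$. The lattice $T=N^\perp$ has rank $21$. Since $H^2(S,\mathbb Z)$ is unimodular, $L^\vee/L$ is cyclic of order $2m$, generated by $\delta/(2m)$. For the same reason there is a class $\ell\in L$ with $(\ell,h)=1$ and $(\ell,\delta)=0$.

The class $h$ is pulled back from an ample class on the symmetric product. It is nef and not ample, and $h-\epsilon\delta$ is ample for small $\epsilon>0$. Let $\omega$ span $H^{2,0}(M)$.

**(T) Torelli theorem** ([B2, Proposition 10], [V], [M, Theorems 1.3 and 9.1, Lemma 9.2]). *The group $\operatorname{Aut}(M)$ acts faithfully on $L$, by Hodge isometries that act as $\pm1$ on $L^\vee/L$. Conversely, a Hodge isometry of $L$ that acts as $\pm1$ on $L^\vee/L$ and fixes an ample class is induced by an automorphism.*

The orientation condition in [M] is automatic here. Such an isometry preserves the oriented positive three-space spanned by $\operatorname{Re}\omega$, $\operatorname{Im}\omega$ and the ample class.

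For the second input, give $\mathbb Z\oplus\mathbb ZH\oplus\mathbb Z$ the Mukai pairing $((r,l,s),(r',l',s'))=l\cdot l'-rs'-r's$. Put $v=(1,0,-m)$, and identify $N$ with $v^\perp$ by $h=(0,-H,0)$ and $-\delta=(1,0,m)$.

**(W) Walls** ([BM, Theorem 12.1]). *The ample cone of $M$ is one of the open chambers cut out of the positive cone of $N_{\mathbb R}$ by the lines $u^\perp\cap v^\perp$. Here $u\in\mathbb Z\oplus\mathbb ZH\oplus\mathbb Z$ ranges over the non-zero vectors with $u^2\ge-2$ and $0\le(u,v)\le m$.*

We rewrite (W) in coordinates, those of [C, Lemma 2.5]. Put
$$Q(X,Y)=X^2-4dY^2,$$
and let $\|X\|\in[0,m]$ be the distance from $X$ to $2m\mathbb Z$. The *type* of a pair of integers $(X,Y)$ is the pair of integers $(\rho,\alpha)$ defined by
$$\alpha=\|X\|,\qquad Q(X,Y)=\alpha^2-4m\rho.$$
A *wall pair* is a pair of positive integers with $\rho\ge-1$, that is, with
$$Q(X,Y)\le\|X\|^2+4m.\tag{1}$$
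We say that a positive multiple of $h-2t\lambda\delta$ has *slope* $\lambda$.

**Lemma 1.** *The ample classes are those of slope $0<\lambda<\mu$, where*
$$\mu=\inf\{Y/X:(X,Y)\text{ is a wall pair}\}.$$

*Proof.* For $u=(r,-YH,s)$ put $X=mr+s$ and $\alpha=(u,v)=mr-s$. Then
$$Q(X,Y)=\alpha^2-2m\,u^2,\qquad (u,\,h-2t\lambda\delta)=2t(Y-\lambda X).$$
The triples $(X,Y,\alpha)$ that occur are exactly those with $X\equiv-\alpha\pmod{2m}$. Changing the sign of $(X,Y)$ does not change the equation $Y=\lambda X$. So the lines of positive slope in (W) are those whose slope is $Y/X$ for a wall pair.

The ample chamber is the one beginning at slope $0$ on the positive side. The positive cone ends at slope $1/(2\sqrt d)$. The infimum takes this into account, because every positive pair with $Y/X\ge1/(2\sqrt d)$ satisfies (1). ∎

## 3. Automorphisms and reflections

In this section $t\ge1$. For a primitive class $\nu=bh-a\delta$ with $\nu^2=2k>0$, so that $k=tb^2-ma^2$, put
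$$\sigma_\nu(x)=\frac{(x,\nu)}{k}\,\nu-x.$$
This is the Hodge isometry of $L_{\mathbb Q}$ that fixes $\nu$ and is $-1$ on $\nu^\perp$. In particular $\sigma_\nu\omega=-\omega$.

Call a class $\nu$ *admissible* if, for some integers $a,c$,
$$\nu=kc\,h-a\,\delta,\qquad k\in\{1,m\},\qquad tk\,c^2-\frac mk\,a^2=1.\tag{2}$$
Such a class is primitive of square $2k$. **Condition (iv) says exactly that an admissible class exists.** We put
$$z_\nu=2tkc^2-1=2\,\frac mk\,a^2+1,\qquad w_\nu=2ac.\tag{3}$$
Then $z_\nu^2-dw_\nu^2=1$, and substitution gives
$$\sigma_\nu h=2tc\,\nu-h=z_\nu h-tw_\nu\delta,\qquad \sigma_\nu\delta=mw_\nu h-z_\nu\delta.\tag{4}$$

**Lemma 2.** *Let $\nu\in N$ be primitive of positive square. Then $\sigma_\nu$ preserves $L$ and acts as $\pm1$ on $L^\vee/L$ if and only if $\nu$ is admissible.*

*Proof.* Since $\nu$ is primitive, $\sigma_\nu$ preserves $L$ if and only if $k$ divides every element of $(L,\nu)=b\mathbb Z+2ma\mathbb Z$. If $k\mid b$, then $k$ is coprime to $a$ and divides $tb^2-k=ma^2$, so $k\mid m$. Thus $\sigma_\nu$ preserves $L$ if and only if $b=kc$ for an integer $c$.

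In that case the equation in (2) holds, with $k$ some divisor of $m$, and hence so do (3) and (4). By (4), $\sigma_\nu$ acts on $L^\vee/L$ as multiplication by $-z_\nu$. The equation in (2) shows that $k$ is coprime to $a$ and that $m/k$ is coprime to $tc$. Therefore (3) gives
$$z_\nu\equiv1\ (\mathrm{mod}\ 2m)\iff k\mid a^2\iff k=1,$$
$$z_\nu\equiv-1\ (\mathrm{mod}\ 2m)\iff \tfrac mk\mid tc^2\iff k=m.\qquad∎$$

**Proposition 3.**

*(a) The automorphisms $f$ of $M$ that act non-trivially on $N$ correspond to the ample admissible classes $\nu$, via $f^*=\sigma_\nu$. Each is a non-symplectic involution that exchanges the two rays of $\operatorname{Nef}(M)$. There is at most one.*

*(b) If $t\ge2$, only the identity acts trivially on $N$.*

*Proof.* Let $f\in\operatorname{Aut}(M)$ and $g=f^*$.

*Step 1: the action on $T$.* The eigenvalues of an isometry are stable under inversion, and $T$ has odd rank. So $gx_0=\eta x_0$ for some non-zero $x_0\in T$ and some $\eta=\pm1$. The map $x\mapsto(x,\omega)$ is injective on $T$ by the Lefschetz $(1,1)$ theorem. Composing it with $g$ multiplies it by a scalar, and evaluation at $x_0$ shows that the scalar is $\eta$. Hence $g|_T=\eta$.

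If $g|_N=1$ and $\eta=-1$, then $\ell+g\ell$ is twice the orthogonal projection of $\ell$ to $N_{\mathbb Q}$, namely $h/t$. This class lies in $L$, so $t=1$. Together with faithfulness in (T), this proves (b).

*Step 2: the action on $N$.* The isometry $g$ permutes the two rays of the nef cone. If it preserves both, then $gh=h$ and $g\delta=\pm\delta$, and the sign is $+$ because the cone is preserved. So an automorphism acting non-trivially on $N$ exchanges the rays, and any two such automorphisms have inverse actions on $N$.

Assume from now on that $g|_N\ne1$. Then $g|_N$ is an involution, independent of $f$. It fixes the ample class $h+gh$, and it negates a primitive class $e\in N$ orthogonal to $h+gh$. Since $N$ is even of signature $(1,1)$, we have $e^2\le-2$.

*Step 3: $\eta=-1$.* Otherwise $g$ is the reflection $x\mapsto x-(x,e^\vee)e$, where $e^\vee=2e/e^2$. Since $e$ is primitive, $e^\vee$ pairs integrally with $L$. Pairing it with $\ell$ and $\delta$ shows that
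$$e^\vee=Yh-\frac{X}{2m}\,\delta\quad\text{with }X,Y\in\mathbb Z.$$
Hence
$$Q(X,Y)=-2m\,(e^\vee)^2=-\frac{8m}{e^2}\le4m.$$
Orthogonality to $h+gh$ says that $Y=\lambda X$, where $\lambda\in(0,\mu)$ is the slope of that ample class. So one of $\pm(X,Y)$ is a wall pair with $Y/X<\mu$, a contradiction.

Thus $g=\sigma_\nu$, where $\nu$ is the primitive class on the ray of $h+gh$. This class is admissible by (T) and Lemma 2, and $f$ is a uniquely determined involution by faithfulness. Conversely, if $\nu$ is ample and admissible, then $\sigma_\nu$ is induced by an automorphism, again by Lemma 2 and (T). ∎

The odd-rank argument in Step 1 is standard [H, Corollary 3.3.5], and testing integrality on $\ell$ goes back to [BCNS, Lemma 5.2]. The use of the two rays appears in [O] and [C, Remark 6.2]. In [BC, §3], the axis of a symplectic birational involution is shown to be a wall by an explicit Pell solution, after such involutions have been classified. Step 3 needs only the inequality $(e^\vee)^2\ge-2$.

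## 4. The arithmetic

For fixed $D,\Delta>0$, the positive solutions of $X^2-D\,Y^2=\Delta$ satisfy
$$\frac YX=\sqrt{\frac{1-\Delta/X^2}{D}}.\tag{5}$$
This ratio increases strictly with $X$ and stays below $1/\sqrt D$.

The next lemma is classical, going back to Legendre and Dirichlet; compare [D, Lemma A.2].

**Lemma 4.** *Let $d=pq$ with $p,q$ positive integers and $p>1$, and suppose that $pc^2-qa^2=1$ has an integer solution. Then $d$ is not a square. For some positive solution $(a,c)$, the minimal solution of $X^2-dY^2=1$ is*
$$(z_0,w_0)=(2pc^2-1,\ 2ac).$$
*In particular $p=\gcd\bigl(d,(z_0+1)/2\bigr)$, so $d$ has at most one such factorisation.*

*Proof.* To a solution attach $\xi=c\sqrt p+a\sqrt q$, so that $\xi^{-1}=c\sqrt p-a\sqrt q$. The coefficients of
$$\xi^2=(2pc^2-1)+2ac\sqrt d$$
solve $X^2-dY^2=1$. We have $ac\ne0$ because $p>1$. Hence $d$ is not a square and $\xi^2\neq1$.

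Recall that the positive numbers $X+Y\sqrt d$ with $X^2-dY^2=1$ are the integer powers of $\varepsilon=z_0+w_0\sqrt d$. The numbers
$$\xi\varepsilon^{\pm1}=(cz_0\pm qaw_0)\sqrt p+(az_0\pm pcw_0)\sqrt q$$
again come from solutions of $pc^2-qa^2=1$, as does $-\xi$. So we may assume $1<\xi<\varepsilon$, which forces $a,c>0$. Now $\xi^2$ is a power of $\varepsilon$ strictly between $1$ and $\varepsilon^2$, so $\xi^2=\varepsilon$.

Finally $\gcd(pq,pc^2)=p$, since $q$ and $c$ are coprime. ∎

**Proposition 5.** *Assume $t\ge2$ and (iv). Then:*

*(a) Conditions (i) and (ii) hold, $(z,w)=(z_0,w_0)$, and $(z,w)=(z_\nu,w_\nu)$ for an admissible class $\nu$ with $a,c>0$.*

*(b) We have $\mu\le w/(2z)$, with equality if and only if (iii) holds.*

*Proof.* (a) Apply Lemma 4 to (2), with $p=tk>1$. It gives (i), and an admissible class with $a,c>0$ and $(z_\nu,w_\nu)=(z_0,w_0)$. By (3) we have $z_0\equiv\pm1\pmod m$, so $(z,w)=(z_0,w_0)$.

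Suppose that $m>1$ and that $mX^2-tY^2=1$ has a solution. The uniqueness in Lemma 4 gives $m=tk$. Then $t$ divides $mX^2-tY^2=1$, which is absurd. This proves (ii).

(b) Since $Q(2z,w)=4$, the pair $(2z,w)$ satisfies (1). Hence $\mu\le w/(2z)$. All the minimal solutions considered in (iii) are wall pairs, so equality implies (iii).

Suppose now that $\mu<w/(2z)$. Take a wall pair with $Y/X<w/(2z)$, of type $(\rho,\alpha)$. By (5) we have $Y/X<1/(2\sqrt d)$, so
$$Q:=Q(X,Y)=\alpha^2-4m\rho>0.$$
We check that $(\rho,\alpha)$ is listed in (iii).

- If $Q\in\{1,4\}$, then $(X/\sqrt Q,\,2Y/\sqrt Q)$ is a positive integer solution of $x^2-dy^2=1$ with $y/x<w_0/z_0$. This contradicts (5). So the types $(0,1)$ and $(0,2)$ do not occur, and neither does $(-1,0)$ when $m=1$.
- If the type is $(-1,0)$ and $m>1$, then $X=2mx$ with $mx^2-tY^2=1$. This contradicts (ii).
- If $\rho\ge1$, then $4\rho m<\alpha^2\le\alpha m$. Hence $4\rho<\alpha\le m$ and $\alpha>2\sqrt{\rho m}$.

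The type $(0,0)$ is excluded by $Q>0$. So $(\rho,\alpha)$ is listed in (iii). By (5), the minimal solution of this type has ratio at most $Y/X<w/(2z)$, and (iii) fails. ∎

## 5. Proof of the Theorem

**Sufficiency.** Assume (iii) and (iv), and take $\nu$ as in Proposition 5(a). By (4), the class $\sigma_\nu h=zh-tw\delta$ has slope $w/(2z)$, which equals $\mu$ by Proposition 5(b). So $h$ and $\sigma_\nu h$ span the nef cone, and $\nu=(h+\sigma_\nu h)/(2tc)$ is ample. Proposition 3(a) gives a non-trivial automorphism.

**Necessity.** Let $f\ne\mathrm{id}$ be an automorphism. By Proposition 3, $f^*=\sigma_\nu$ for an ample admissible class $\nu$. This gives (iv), and Proposition 5(a) gives (i) and (ii).

Since $\nu$ is ample, $a,c>0$, so $(z_\nu,w_\nu)$ is a positive solution of $X^2-dY^2=1$. The second ray of the nef cone is spanned by $\sigma_\nu h$. Therefore (4), (5) and Proposition 5 give
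$$\mu=\frac{w_\nu}{2z_\nu}\ \ge\ \frac{w}{2z}\ \ge\ \mu.$$
Equality holds throughout. Hence (iii) holds and $(z_\nu,w_\nu)=(z,w)$.

**The group and the cones.** By Proposition 3, $f$ is the only non-trivial automorphism, and it is a non-symplectic involution. It is not natural, since natural automorphisms fix $h$ and $\delta$. Formula (4) gives its matrix and shows that
$$\operatorname{Nef}(M)=\langle h,f^*h\rangle=\langle h,\,zh-tw\delta\rangle.$$

It remains to compute the movable cone. Let $D=x\,h+y\,f^*h$ be the class of a linear system without divisorial base components. Let $C$ be a general fibre of the Hilbert–Chow morphism restricted to $E$. It is an irreducible curve with $h\cdot C=0$, and $f^*h\cdot C>0$ because $h+f^*h$ is ample. Such curves cover a dense subset of $E$, so $D\cdot C\ge0$, that is, $y\ge0$.

The same argument applied to the movable class $f^*D=y\,h+x\,f^*h$ gives $x\ge0$. So $D$ is nef. Since ample classes lie in the movable cone, $\overline{\operatorname{Mov}(M)}=\operatorname{Nef}(M)$. ∎

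## 6. By-products

This section is not needed for the Theorem. We allow all $t\ge1$.

An automorphism is natural if and only if it acts trivially on $N$. For $t\ge2$ this follows from Proposition 3(b). For $t=1$, Step 1 of its proof shows that at most two automorphisms act trivially on $N$. They are the identity and the natural involution induced by the double cover $S\to\mathbb P^2$.

**Corollary 6** ([C, Theorem 1.2]). *The variety $M$ has a non-natural, non-symplectic involution if and only if it has a primitive ample class of square $2$, or one of square $2m$ and divisibility $m$ in $L$.*

*Proof.* By Proposition 3(a), it suffices to see that these numerical conditions describe the admissible classes. This is clear for square $2$. The divisibility of $bh-a\delta$ is $\gcd(b,2ma)$. So a class of square $2m$ and divisibility $m$ has $m\mid b$, and it satisfies (2) with $k=m$. Conversely, (2) with $k=m$ reads $dc^2=a^2+1$. Then $c$ is odd and coprime to $a$, so the divisibility is $m$. ∎

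**Corollary 7** ([C, Proposition 1.1]). *If $t\le2n-3$, every automorphism of $M$ is natural.*

*Proof.* Put $X=m+t+1$. Then $\|X\|=|t+1-m|$ and $Q(X,1)=\|X\|^2+4m$. So $(X,1)$ is a wall pair, and $\mu^{-2}\ge X^2\ge4d+4m$. A non-natural automorphism would give $\mu=w_\nu/(2z_\nu)$ with $w_\nu\ge2$. Then $\mu^{-2}=4d+4/w_\nu^2\le4d+1$, a contradiction. ∎

**Corollary 8.** *Let $t=(n-1)a^2+1$ with $a\ge1$. Then $\nu=h-a\delta$ is nef and big. If $a\ge3$, then $\nu$ is ample, and $M$ has a non-natural, non-symplectic involution with invariant lattice $\mathbb Z\nu\cong\langle2\rangle$.*

*Proof.* The class $\nu$ has square $2$ and slope $a/(2t)$. Suppose that a wall pair satisfies $Y/X\le a/(2t)$, and put $j=X-2maY$. The inequality becomes $aj\ge2Y$. In particular $j>0$, so $\|X\|\le j$. Also
$$Q(X,Y)=j^2+4mY(aj-Y).$$
Thus (1) gives $Y(aj-Y)\le1$, which forces $Y=1$ and $aj=2$. Hence $Y/X=a/(2t)$ and $a\le2$.

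It follows that $\mu\ge a/(2t)$. So $\nu$ is nef, and it is big because $\nu^2>0$.

Since $Q\le m^2+4m$ on wall pairs, only finitely many of them have $Y/X\le\lambda$, for any given $\lambda<1/(2\sqrt d)$. So for $a\ge3$ we have $\mu>a/(2t)$. Then $\nu$ is ample, and Proposition 3(a) applies. ∎

In [C, Proposition 6.7] the involution is obtained for $a\ge(n+3)/2$, and the computations there suggest that this bound can be improved. For $a=2$, Beri and Manivel [BeM, §1] expected $h-2\delta$ to be nef and big for all $n$, and checked this by computer for $n\le200$. Corollary 8 confirms both expectations.
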